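# Chiral Mott insulator and soft Ising mode at integer filling in the dimerized π-flux lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons on flux-frustrated lattices can break both time-reversal symmetry (TRS) and U(1) symmetry. For the two-dimensional Benalcazar-Bernevig-Hughes (BBH) Bose-Hubbard model at unit filling, cluster mean-field theory restores both symmetries at one transition, where a chiral Higgs mode softens. We prove that at strong dimerization, $J'\ll J$, TRS is instead restored inside the insulator. At every integer filling $\nu$, a vortex Mott insulator with long-range loop-current order occupies the window $J'\ll U\ll J(J'/J)^{1/(\nu+1)}$. It gives way to a featureless Mott insulator while the charge gap stays above $U/8$. We derive the transverse-field Ising model that governs this transition, with explicit couplings and error bounds. At its critical point we prove that a neutral mode, visible in the loop current, becomes soft. The results hold in the thermodynamic limit and without truncating the boson number.

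## I. Introduction

Cold atoms in synthetic gauge fields give access to strongly interacting states with circulating currents [1]. A frustrated superfluid selects both a condensate phase and a sense of circulation, and increasing repulsion eventually destroys both orders. Whether they disappear together decides which collective modes become soft.

If the currents survive longer, a chiral Mott insulator appears. Numerical and variational studies support such a phase on π-flux ladders [2] and on the triangular lattice [3]. It can be viewed as a condensate of neutral excitons [3,4], and its window of stability is generally very small [4].

Di Liberto and Goldman [5] showed that weakly coupled π-flux plaquettes, which form the BBH lattice [6], carry two chiral orbitals each. They found a vortex Mott insulator (V-MI) on a half-filled ladder. Lanaro, Maffi and Di Liberto [7] studied the two-dimensional model with a cluster Gutzwiller ansatz and tensor networks. At unit filling they found a transition from a vortex superfluid (V-SF) to a featureless Mott insulator (MI), accompanied by a soft chiral Higgs mode. They left open whether a narrow intermediate phase exists, and what the critical theory is.

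Here we address both questions at strong dimerization. The intermediate phase exists at every integer filling, and it is parametrically wide. The reason is that a plaquette reverses its chirality only at high order in $U/J$, so a weak superexchange suffices to order the currents. A chiral mode then softens in the absence of any condensate.

Section II defines the model and states the phase diagram. Section III gives the Ising description, Sec. IV treats the excitations, and Sec. V discusses the scope of the results. All proofs are in the Supplemental Material.

## II. Model and quantum phases

Plaquettes $p$ form an $L\times L$ torus, with $L$ even and larger than a fixed constant. The sites $s=0,1,2,3$ of a plaquette run counterclockwise; they are sites 1, 3, 4, 2 of Ref. [7]. The Hamiltonian is $H=\sum_pH_p+\sum_{\langle pq\rangle}T_{pq}$, where

$$H_p=-J\,(b_0^\dagger b_1+b_1^\dagger b_2+b_2^\dagger b_3-b_3^\dagger b_0+\text{h.c.})+\frac U2\sum_s b_s^{\dagger2}b_s^2,$$

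$$T_{p,p+\hat x}=-J'(b^\dagger_{1,p}b_{0,p+\hat x}+b^\dagger_{2,p}b_{3,p+\hat x}+\text{h.c.}),$$

$$T_{p,p+\hat y}=-J'(b^\dagger_{2,p}b_{1,p+\hat y}-b^\dagger_{3,p}b_{0,p+\hat y}+\text{h.c.}).$$

Time reversal $\Theta$ is complex conjugation in the site basis. It reverses the loop current

$$\mathcal L_p=i(b_1^\dagger b_0+b_2^\dagger b_1+b_3^\dagger b_2-b_0^\dagger b_3-\text{h.c.}).$$

We fix $N=4\nu\ge2$ bosons per plaquette on average, write $n_p$ for the number on plaquette $p$, and set

$$\varepsilon=J'/U,\qquad u=U/J,\qquad \delta=\varepsilon+u,\qquad g=U/8.$$

Throughout, $c$ and $C$ are small and large positive constants that depend only on $N$.

For small $u$, the two lowest $N$-boson levels of a plaquette span a doublet $|\pm\rangle$ with loop current close to $\pm\sqrt2N$. After projection onto the lowest orbitals these levels are degenerate [5]. In the full model they are split by an amount $2h$.

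**Lemma 1.** Let $u\le c$ and $|\mu-\mu_0|\le g/2$, where $\mu_0=-\sqrt2J+(2N-1)g$. Let $P_p=1-Q_p$ project onto the doublet. Let $\sigma^x_p$ and $\sigma_p\equiv\sigma^z_p$ be its Pauli matrices, extended by zero to the other states. Up to a constant,

$$H_p-\mu n_p=-h\sigma_p^x+D_p,\qquad D_p=Q_pD_pQ_p\ge cU(1+n_p)^2Q_p .\tag{1}$$

Moreover $\Theta\sigma_p\Theta=-\sigma_p$ and $\|(\mathcal L_p-\sqrt2N\sigma_p)P_p\|\le Cu$. If $\nu$ is not an integer, then $h=0$. If $\nu$ is an integer, then

$$h=4U\,\frac{(4\nu)!}{[(\nu-1)!]^2}\left(\frac{3u^2}{2048}\right)^{\nu}[1+O(u)].\tag{2}$$

The tunneling $h$ competes with the superexchange

$$K=\frac{N^2(N+2)}{2(N+1)}\,\frac{J'^2}{U}.\tag{3}$$

At unit filling, $h\simeq9U^3/(64J^2)$ and $K=48J'^2/(5U)$. Let $E(M)$ be the ground-state energy with $M$ bosons.

**Theorem 1.** For $\delta\le c$, every ground state with $NL^2$ bosons has the following properties, uniformly in $L$.

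(a) *Insulator.* For any value of $h/K$,

$$E(NL^2+1)+E(NL^2-1)-2E(NL^2)\ge U/8,\qquad |\langle b^\dagger_{s,p}b_{s',q}\rangle|\le Ce^{-|p-q|}.$$

(b) *V-MI.* If $h\le cK$, then $\langle\mathcal L_p\mathcal L_q\rangle\ge N^2$ for all $p,q$.

(c) *MI.* If $h\ge CK$, the ground state is unique and has a gap of at least $ch$. There is no current order: $\langle(\sum_p\mathcal L_p)^2\rangle\le C(U/h)L^2$.

At integer filling $h/K\propto(U/U_*)^{2\nu+2}$, where

$$U_*=J\,(J'/J)^{1/(\nu+1)}.$$

For small fixed $J'/J$, the theorem therefore gives this sequence:

| Interaction | Charge gap | Loop currents |
|---|---|---|
| $CJ'\le U\le cU_*$ | at least $U/8$ | long-range order (V-MI) |
| $cU_*\le U\le CU_*$ | at least $U/8$ | order is lost in this range |
| $CU_*\le U\le cJ$ | at least $U/8$ | no order (MI) |

Along this cut, superfluidity is confined to $U<CJ'$. It is separated from the MI by a window whose endpoints differ by a factor of order $(J/J')^{\nu/(\nu+1)}$.

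The cluster Gutzwiller ansatz cannot see this phase. When its superfluid order parameter vanishes, it returns a product of plaquette ground states, and for $h>0$ these carry no current.

At non-integer filling, $h=0$ and part (b) holds for all $\delta\le c$. This establishes the V-MI at $\nu=1/2$ and also at $\nu=3/4$, which the ladder simulations of Ref. [7] could not resolve.

## III. Ising analysis of the insulator

The doublets interact through

$$H_I=-K\sum_{\langle pq\rangle}\sigma_p\sigma_q-h\sum_p\sigma^x_p .$$

To control the corrections we use a local unitary conjugation, in the spirit of Ref. [8]. For a set $X$ of plaquettes, write $D_X=\sum_{p\in X}D_p$.

**Lemma 2.** For $\delta\le c$ there is a real, number-conserving unitary $\mathcal U$ such that, up to a constant,

$$H':=\mathcal U\Big(H-\mu_0\sum_pn_p\Big)\mathcal U^\dagger=\sum_pD_p+H_I+\sum_p\phi_p,\tag{4}$$

$$\pm\phi_p\le C\varepsilon D_{X_p}+C\delta(K+h).\tag{5}$$

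The unitary consists of four layers of two-plaquette gates, each within $C\varepsilon$ of the identity. Each $\phi_p$ is Hermitian, real and number conserving, and acts on a square $X_p$ of fixed size around $p$. The family $\phi_p$ has period two.

Let $m_*(\Gamma)$ be the spontaneous magnetization of $H_I$ in its ground state at $h/K=\Gamma$. There is a critical value $\Gamma_c\in(0,\infty)$ with $m_*>0$ below it and $m_*=0$ above it [9]. Also $m_*(\Gamma_c)=0$ [10].

**Theorem 2.** Let $\delta\le c$ and fix $NL^2$ bosons.

(a) Every excitation energy of $H_I$ below $cU$ agrees with the corresponding one of $H$ to within $C\delta(K+h)L^2$.

(b) Add a bias $-\xi K\sum_p\mathcal L_p/(\sqrt2N)$ to $H$. Take $L\to\infty$, then $\delta\to0$ with $h/K\to\Gamma<\infty$, and finally $\xi\downarrow0$. The ground-state loop current per plaquette tends to $\sqrt2N\,m_*(\Gamma)$. The inner limits may be taken as upper or lower limits.

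In this limit the transition is continuous and occurs at $h=\Gamma_cK$. At unit filling this gives

$$U_c=\left(\frac{1024\,\Gamma_c}{15}\right)^{1/4}\sqrt{JJ'}\approx3.80\sqrt{JJ'},\tag{6}$$

where the last step uses the numerical value $\Gamma_c\approx3.044$ [11].

## IV. Excitations near the critical point

Theorem 2(a) identifies the lowest excitations on a finite torus as $\delta\to0$. For $h\gg K$ they form a band

$$\omega_{\mathbf k}\simeq2h-2K(\cos k_x+\cos k_y).$$

For $h\ll K$, the lowest excitation above the two ordered states is a reversed plaquette, with energy close to $8K$. It changes the loop current by $2\sqrt2$ per boson of that plaquette. Reference [7] reports this same value for its chiral Higgs mode H1, so we regard the reversed plaquette as the insulating counterpart of H1.

The softening itself can be proved uniformly in the volume. Let $\mathcal L_{\mathbf k}=L^{-1}\sum_pe^{i\mathbf k\cdot p}\mathcal L_p$, and let $\Pi_\omega$ project onto excitation energies of at most $\omega K$.

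**Theorem 3.** Let $\nu$ be an integer. For every $\omega>0$ there are $w,k_0,\delta_0,L_0>0$ with the following property. If $\delta+|h/K-\Gamma_c|\le\delta_0$ and $L\ge L_0$, then every ground state $\psi$ satisfies

$$\frac1{L^2}\sum_{|\mathbf k|\ge k_0}\|\Pi_\omega\mathcal L_{\mathbf k}\psi\|^2\ge w .\tag{7}$$

The loop current thus has nonzero spectral weight at energies that become arbitrarily small compared with $K$. Momenta near zero are excluded, so the weight does not come from the quasi-degenerate partner of an ordered ground state.

By Theorem 1, the gap is at least $ch$ well inside the MI, while the charge gap is at least $U/8\gg K$ throughout. The soft mode is therefore neutral, and it lies far below the cost of separating a particle from a hole.

## V. Discussion and conclusions

At strong dimerization, the BBH model restores TRS inside the Mott insulator at every integer filling. A wide vortex Mott phase precedes the featureless one, and the chiral mode softens at the Ising point between them.

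The results have three limits.

- We prove nothing about the superfluid, including its existence and its Higgs spectrum.
- The location (6) and the continuity of the transition are established as $J'/J\to0$. We do not prove critical exponents at fixed $J'/J$.
- The constants are not optimized. The simulations of Ref. [7], with $J'/J\ge0.03$ and $U\sim J$, lie outside the regime $U\ll J$ treated here and are not contradicted.

As a rough, nonrigorous guide, mean-field theory for a single chiral orbital puts the superfluid boundary at $U\approx100J'$ for $\nu=1$. Comparison with Eq. (6) suggests that the window becomes wide below $J'/J\sim10^{-3}$. Whether it persists as a narrow strip at weaker dimerization remains open.

---

# Supplemental Material

All Hamiltonians below conserve the particle number. Operator inequalities can therefore be read in finite-dimensional sectors.

## The plaquette doublet (Lemma 1)

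Drop the index $p$. Define $a_m=\frac12\sum_se^{-ik_ms}b_s$ with $k_m=(2m+1)\pi/4$ for $m=0,\dots,3$, and let $n_m=a_m^\dagger a_m$. With $\Delta=2\sqrt2J$,

$$H_p=-\sqrt2Jn+\Delta(n_1+n_2)+V,\qquad\mathcal L=\sqrt2(n_0+n_1-n_2-n_3).$$

The interaction is $V=g\sum_{r=0}^3\Xi_r^\dagger\Xi_r$, where

$$\Xi_0=a_0^2+a_2^2+2a_1a_3,\qquad\Xi_1=2a_0a_1+2a_2a_3,$$
$$\Xi_2=a_1^2+a_3^2+2a_0a_2,\qquad\Xi_3=2a_0a_3+2a_1a_2.$$

$H_p$ conserves $\sum_m mn_m$ modulo 4 and is invariant under the swap $m\leftrightarrow3-m$. Time reversal is this swap followed by conjugation in the mode basis.

**Low levels.** On states with $n_1=n_2=0$, the interaction projects to $g[n(n-1)+2n_0n_3]$. For bounded $n$, the low levels of $H_p-\mu n$ are therefore, up to a constant and errors $O(Uu)$,

$$g(n-N)^2-(\mu-\mu_0)(n-N)+2gn_0n_3 .\tag{S1}$$

The other levels lie higher by order $J$. For large $n$ we use $V\ge g(n^2-4n)$, which follows from the Cauchy-Schwarz inequality in the site basis.

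The minimum of (S1) is attained only at $(n_0,n_3)=(N,0)$ and $(0,N)$, and all other values are at least $g/2$ higher. This gives Eq. (1). The states $|\pm\rangle$ lie within $O(u)$ of these two states and are exchanged by $\Theta$, up to a sign. The claims about $\sigma$ and $\mathcal L$ follow.

If $N$ is not divisible by 4, the two states have different values of $\sum_m mn_m$ modulo 4. The swap then makes them exactly degenerate, so $h=0$.

**Tunneling.** Let $\nu$ be an integer. The low states of the relevant symmetry sector are $|j\rangle$, with $n_3=4j$, $n_0=N-4j$ and $0\le j\le\nu$. Eliminate the states with $n_1+n_2>0$ by a Schur complement, at an energy within $O(U)$ of $-\sqrt2JN$. This gives a convergent series for a matrix $M$, whose term with $r$ vertices is $O(Uu^{r-1})$. Up to a constant,

$$M_{jj}=4Uj(\nu-j)+O(Uu).$$

A vertex raises $n_3-n_0$ by at most 3. The vertices $00\to13$ and $02\to33$ raise it by 3. The vertices $00\to22$, $11\to33$ and $01\to23$ raise it by 2.

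A step $j\to j+d$ thus needs at least $8d/3$ vertices. For $d\ge2$ this gives $M_{j+d,j}=O(Uu^{2d+1})$. For $d=1$, exactly three sequences contribute at third order:

| Sequence | Coefficient of $a_3^{\dagger4}a_0^4$, in units of $g^3/\Delta^2$ |
|---|---|
| $00\to13,\ 00\to13,\ 11\to33$ | $2\cdot2\cdot1\cdot2/(1\cdot2)=4$ |
| $00\to22,\ 02\to33,\ 02\to33$ | $1\cdot2\cdot2\cdot2/(2\cdot1)=4$ |
| $00\to13,\ 01\to23,\ 02\to33$ | $2\cdot4\cdot2/(1\cdot1)=16$ |

The numerators contain the three vertex coefficients and, in the first two rows, a Bose factor 2. The denominators count bosons in the upper modes. Hence

$$M_{j+1,j}=\lambda\,\langle j+1|a_3^{\dagger4}a_0^4|j\rangle[1+O(u)],\qquad\lambda=\frac{24g^3}{\Delta^2}=\frac{3Uu^2}{512}.$$

Next eliminate the states $0<j<\nu$. The path $0\to1\to\dots\to\nu$ dominates, since every other path carries an extra power of $u$. The resulting off-diagonal element is

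$$B=\frac{(-1)^{\nu-1}\lambda^\nu N!}{(4U)^{\nu-1}[(\nu-1)!]^2}[1+O(u)].$$

By the swap symmetry, the two eigenvalues solve $E=A(E)\pm B(E)$, where $A$ is the common diagonal element. The interaction couples $|0\rangle$ only to states with $n_1+n_2>0$, so $dA/dE=O(u^2)$. The splitting is therefore $2|B|[1+O(u)]$, which is Eq. (2). The sign of $B$ is absorbed into $|-\rangle$. ∎

## The charge gap (Theorem 1a)

We use the idea that charge must propagate through all of imaginary time [12,13]. Grover [14] combined it with norm bounds on the rest of the lattice to treat the fermionic Hubbard model without a neutral gap. We need a version for unbounded bosons with many excited states, and we use analyticity as in Ref. [15].

Fix $|\mu-\mu_0|\le g/2$ and let $\kappa_p=D_p+h(1-\sigma_p^x)\ge0$. For a subset $I$ of the torus $\Lambda$, define

$$H_I^{\rm loc}=\sum_{p\in I}\kappa_p+\sum_{\langle pq\rangle\subset I}T_{pq}.$$

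Let $E_0$ be the lowest eigenvalue of $H^{\rm loc}_\Lambda$ on Fock space, with eigenvector $\psi$. Then

$$H^{\rm loc}_I\ge E_0\qquad\text{for every }I.\tag{S2}$$

To see this, extend a ground state on $I$ by plaquette ground states. These have definite particle number, so the added hopping terms have zero expectation.

Take $I=\Lambda\setminus\{p\}$ and use $\pm T_{pq}\le J'(n_p+n_q)$. This gives $\langle\kappa_p\rangle\le8J'\max_q\langle n_q\rangle$. With Eq. (1),

$$\langle Q_p(1+n_p)^2\rangle\le C\varepsilon .\tag{S3}$$

**One time step.** Set $\tau=\varepsilon^{-1/2}/U$ and $v_I=\bigotimes_{p\in I}P_pe^{-\tau\kappa_p}$, and define

$$w_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-\tau H^{\rm loc}_{I'}}\otimes v_{I\setminus I'}.$$

Inclusion-exclusion gives $e^{-\tau H^{\rm loc}_X}=\sum_{I\subset X}w_I\otimes v_{X\setminus I}$ for every $X$. The operator $w_I$ conserves the particle number in $I$ and factorizes over the connected components of $I$. We claim

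$$\|w_I\|\le\zeta^{|I|},\qquad\zeta=C\varepsilon^{1/4}.\tag{S4}$$

Let $f_I(z)$ be $e^{-\tau H_I^{\rm loc}}$ with each $T_{pq}$ replaced by $z_pz_qT_{pq}$. Let $\mathrm{ev}^p_a$ denote evaluation at $z_p=a$. Then

$$w_I=\prod_{p\in I}\big[(\mathrm{ev}_1^p-\mathrm{ev}^p_0)+Q_p\,\mathrm{ev}^p_0\big]f_I .$$

Expand the product. A factor $Q_p\mathrm{ev}_0^p$ decouples $p$ and has norm at most $e^{-c\tau U}$.

On the remaining set $I'$, take $|z_p|\le R=\varepsilon^{-1/4}$. The Hermitian part of the Hamiltonian is at least

$$\sum_{p\in I'}(\kappa_p-4R^2J'n_p)\ge-4NR^2J'|I'|.$$

Since $\tau R^2J'=1$, we get $\|f_{I'}\|\le e^{4N|I'|}$. By Cauchy's formula, each difference $\mathrm{ev}_1^p-\mathrm{ev}_0^p$ contributes a factor $1/(R-1)$. So $\|w_I\|\le[e^{4N}/(R-1)+e^{-c\tau U}]^{|I|}$, which proves (S4).

**Clusters.** Expand each factor of $(e^{-\tau H^{\rm loc}_\Lambda})^M$. Call the cell $(p,j)$ bad if $p\in I$ in step $j$. Two cells are adjacent if they are nearest neighbors in space or in time.

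Fix a connected set $B$ of cells, with outer boundary $\partial B$ and time slices $B_j$. Sum over all configurations in which $B$ is a component of the bad set. The result is $O_M\cdots O_1$, where

$$O_j=w_{B_j}\otimes v_{(\partial B)_j}\otimes e^{-\tau H^{\rm loc}_{\Lambda\setminus(B\cup\partial B)_j}}.$$

By (S2) and (S4), this product has norm at most $\zeta^{|B|}e^{-M\tau E_0}$. At most $(6e)^\ell$ connected sets of size $\ell$ contain a given cell.

Let $q_X=\sum_{p\in X}(n_p-N)$. The operator $O_j$ commutes with $q_{B_j}$, and it annihilates $q_p$ for $p\in(\partial B)_j$. Since $B_{j\pm1}\setminus B_j\subset(\partial B)_j$, we have $O_{j+1}q_{B_j}O_j=O_{j+1}q_{B_{j+1}}O_j$. Therefore

$$O_M\cdots O_1\,q_{B_1}=0\qquad\text{if }B_M=\emptyset .\tag{S5}$$

Choose $\psi$ with $q_\Lambda\psi=q\psi$. In the first step only bad cells carry charge, so

$$q\,e^{-M\tau E_0}\psi=\sum_{B:\,B_1\ne\emptyset}O_M\cdots O_1\,q_{B_1}\psi .$$

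By (S5), only sets with $|B|\ge M$ contribute. Hence $|q|\le C'\sum_{\ell\ge M}(6e\zeta)^\ell$, with $C'$ independent of $M$. Letting $M\to\infty$ gives $q=0$.

This holds at both $\mu=\mu_0\pm g/2$, so the charge gap is at least $g=U/8$. It also shows that the canonical and grand-canonical ground states coincide.

**One-body correlations.** Let $p\ne q$ and $\bar b=b\,\mathbf 1(n\le R')$. Insert $A=\bar b^\dagger_{s,p}\bar b_{s',q}$, of norm at most $R'$, between steps 0 and 1 of a product of $2M$ steps.

A configuration contributes only if $(p,0)$ or $(p,1)$ is bad. Let $B$ be the component containing the bad ones among these two cells, and let $X=B_0\cup B_1$.

If $q\notin X$, then $A=[q_X,A]$. By (S5) and its mirror image, the term then vanishes unless $B$ reaches the first or last step. Letting $M\to\infty$, only sets with $|B|\ge|p-q|$ remain, so $|\langle A\rangle|\le CR'(6e\zeta)^{|p-q|}$.

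By (S3), removing the cutoff costs at most $CR'^{-1/2}$. Choosing $R'=e^{2|p-q|}$ and $\varepsilon$ small completes the proof. ∎

## The dressed Hamiltonian (Lemma 2)

For an edge $e=\langle pq\rangle$, let $P_e=P_pP_q$ and define

$$T_e^\circ=T_eP_e+P_eT_e,\qquad S_e=(D_p+D_q)^{-1}T_eP_e-\text{h.c.}$$

The inverse exists on the range of $T_eP_e$, because hopping changes both $n_p$ and $n_q$. The operator $S_e$ is real, with $\|S_e\|\le C\varepsilon$ and $[S_e,\sum_pD_p]=-T_e^\circ$. Split the edges into four matchings, and let $\mathcal U$ be the product of the gates $e^{S_e}$, layer by layer.

Say that a Hermitian operator $A$ on a bounded set $X$ has *size* $a$ if it conserves the number $n_X$ and has norm at most $Ca(1+n_X)$ in each sector. Let $P_X=\prod_{p\in X}P_p$. Equation (1) gives $(1+n_X)(1-P_X)\le CD_X/U$. For $0<\theta\le1$, it follows that

$$\pm(1-P_X)A(1-P_X)\le Ca\frac{D_X}U,\qquad\pm(A-P_XAP_X)\le Ca\Big(\theta+\frac{D_X}{\theta U}\Big).\tag{S6}$$

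Each gate acts on the sum of the $D_p$ as

$$e^{S_e}\Big(\sum_pD_p\Big)e^{-S_e}=\sum_pD_p-\int_0^1e^{tS_e}T_e^\circ e^{-tS_e}\,dt .$$

Conjugate these integrals by the later layers, conjugate the hopping and field terms by $\mathcal U$, and expand in the $S_e$. Only boundedly many gates act on each local term. Besides $\sum_p(D_p-h\sigma_p^x)$, we obtain five kinds of terms.

1. The terms $T_e-T_e^\circ=(1-P_e)T_e(1-P_e)$ have size $J'$. They are bounded by $C\varepsilon D_e$.
2. Commutators of $S_{e'}$ with $T_e$ or $T_e^\circ$, for $e'\ne e$, have size $\varepsilon^2U$. They change the particle number on a plaquette, so $P_XAP_X=0$. Equation (S6) with $\theta=\varepsilon$ bounds them by $C\varepsilon(D_X+K)$.
3. The terms $[S_e,T_e]-\frac12[S_e,T_e^\circ]$ equal $W_e=-P_eT_e(D_p+D_q)^{-1}T_eP_e$, up to an error with the same bound.
4. The Taylor remainders have size $\varepsilon^3U$ and obey the same bound.
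5. Corrections to the field term have norm at most $C\varepsilon h$.

It remains to evaluate $W_e$. Up to an error $O(uK)$, we may keep only the modes $m=0,3$ and use the energies (S1). Substituting $b_s=\frac12\sum_me^{ik_ms}a_m$ gives, for both lattice directions [5],

$$T_e\to-t\sum_{m=0,3}(a^\dagger_{m,p}a_{m,q}+\text{h.c.}),\qquad t^2=J'^2/8.$$

For $N\ge2$, two hops cannot reverse a plaquette, so $W_e$ is diagonal at this order. For equal chiralities its value is

$$-\frac{2t^2N(N+1)}{2g}=-N(N+1)\frac{J'^2}U .$$

For opposite chiralities its value is

$$-\frac{2t^2N}{2g(N+1)}=-\frac N{N+1}\frac{J'^2}U .$$

Half the difference is the coupling $K$ of Eq. (3). Thus $W_e=-w_0P_e-K\sigma_p\sigma_q+O(uK)$ with $w_0=O(K)$. Replacing $w_0P_e$ by the constant $w_0$ costs at most $C\varepsilon^2D_e$. Collecting the errors into $\phi_p$ proves the lemma. ∎

We record two consequences.

**Excitation density.** Modify $H'$ by deleting any of the $\phi_p$ and field terms, and by multiplying each $D_p$ by a factor in $[\frac12,1]$. Every ground state of the modified operator satisfies

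$$d:=\max_p\langle D_p\rangle\le C(K+h).\tag{S7}$$

Indeed, trace out a maximizing plaquette and replace it by $|+\rangle$. The energy changes by at most $-d/2+C\varepsilon d+C(K+h)$, and this change must be nonnegative.

**The physical current.** Lemma 1, Eq. (S3) and $\|\mathcal U^\dagger\sigma_p\mathcal U-\sigma_p\|\le C\varepsilon$ give, for any ground state $\psi$ of $H$,

$$\|(\mathcal L_p-\sqrt2N\,\mathcal U^\dagger\sigma_p\mathcal U)\psi\|\le C(u+\sqrt\varepsilon).\tag{S8}$$

## Loop-current order (Theorem 1b)

We use a Peierls argument directly in the ground state. Related quantum Peierls conditions were obtained for unitary on-site symmetries in Ref. [16]. Our symmetry is antiunitary and cannot act on only part of an entangled state. We apply it instead to the spectrum of a decoupled region.

Absorb $-h\sigma^x_p$ into $\phi_p$. Then $\pm\phi_p\le\alpha(D_{X_p}+K)$, with $\alpha=C(\delta+h/K)$. Put $\eta=\sqrt\alpha$, and let $E_0$ now denote the ground-state energy of $H'$.

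Let $\gamma$ be the edge boundary of a set $A$, with $\ell$ edges and endpoint set $Z$. Let $F$ count the edges of $\gamma$ on which $\sigma_p\sigma_q\ne1$. Define

$$\mathcal N=\{p:X_p\cap Z\ne\emptyset\},\qquad Y=\bigcup_{p\in\mathcal N}X_p .$$

Both sets have at most $C\ell$ elements.

**Energy of a contour.** Let $\tilde H=H'-\sum_{p\in\mathcal N}\phi_p-2\eta D_Y$, with ground-state energy $\tilde E_0$. For small $\alpha$,

$$\tilde H+\eta D_Y-C\alpha K\ell\le H'\le\tilde H+3\eta D_Y+C\alpha K\ell .$$

Evaluating the upper bound in a ground state of $\tilde H$ and using (S7) gives $E_0\le\tilde E_0+C\eta K\ell$.

The operator $\tilde H$ commutes with $\sigma_p$ for $p\in Z$, and it couples $A$ to its complement only through the Ising terms on $\gamma$. For fixed values $s_p\in\{0,\pm1\}$ on $Z$, its lowest energy is therefore

$$E_A(s)+E_{A^c}(s)-K\sum_\gamma s_ps_q .$$

The part of $\tilde H$ inside $A$ is real, so $E_A(s)=E_A(-s)$. Comparing with the sector in which $s$ is reversed inside $A$ gives

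$$\tilde H\ge\tilde E_0-2K\sum_\gamma\sigma_p\sigma_q .$$

Let $F_0\le CD_Y/U$ count the edges of $\gamma$ with $\sigma_p\sigma_q=0$. Then $\sum_\gamma\sigma_p\sigma_q=\ell-2F+F_0$. Since $K/U\le C\varepsilon^2\ll\eta$, we conclude that

$$H'-E_0\ge2K(2F-\ell)+\tfrac12\eta D_Y-C\eta K\ell .\tag{S9}$$

**Probability of a contour.** We use exponential tilting, as in the Agmon and Herbst arguments. Let $\psi'=\mathcal U\psi$, and let $\chi$ be the normalized vector proportional to $e^{\lambda F}\psi'$, for $0\le\lambda\le\lambda_0$. From $e^{\lambda F}H'e^{-\lambda F}\chi=E_0\chi$ we get

$$\langle H'-E_0\rangle_\chi=\sum_{p\in\mathcal N}\mathrm{Re}\,\langle\phi_p-e^{\lambda F}\phi_pe^{-\lambda F}\rangle_\chi\le Ce^{C\lambda_0}\alpha\,\langle D_Y+K\ell\rangle_\chi .$$

The inequality uses two facts. Only boundedly many terms of $F$ fail to commute with a given $\phi_p$, and they all commute with $D_{X_p}$. Also, $\pm\phi\le B$ implies $|\langle\chi_1,\phi\chi_2\rangle|\le\|B^{1/2}\chi_1\|\,\|B^{1/2}\chi_2\|$.

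For fixed $\lambda_0$ and small $\alpha$, comparison with (S9) gives $\langle F\rangle_\chi\le3\ell/4$. Equivalently, $\partial_\lambda\ln\langle e^{2\lambda F}\rangle_{\psi'}\le3\ell/2$. Integrating and applying Markov's inequality,

$$\mathrm{Prob}(F=\ell)\le e^{-\lambda_0\ell/2}.$$

**Counting.** Suppose $\sigma_p\ne0$ and $\sigma_q\ne\sigma_p$. Remove the connected cluster of equal spins containing $p$, and let $A^c$ be the component of $q$ in what remains. Then $A$ and $A^c$ are both connected, and their common boundary has $F=\ell$.

On the torus, such a boundary is either one contractible dual loop around $p$ or $q$, or two winding loops. In the second case $\ell\ge2L$. In either case there are at most $C^\ell$ choices. With (S7),

$$\mathrm{Prob}(\sigma_p\sigma_q\ne1)\le C\varepsilon^2+\sum_{\ell\ge4}\big(Ce^{-\lambda_0/2}\big)^\ell .$$

Choose $\lambda_0$ large and then $\alpha$ small, so that $\langle\sigma_p\sigma_q\rangle_{\psi'}\ge3/4$. Equation (S8) then gives $\langle\mathcal L_p\mathcal L_q\rangle\ge N^2$. ∎

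## The featureless insulator (Theorem 1c)

We apply Theorem 1 of Ref. [15]. It concerns translation-invariant, finite-range Hamiltonians $\sum_x(h_x+\varphi_x)$ on a torus, with possibly infinite-dimensional sites. The $h_x$ must be diagonal in a common product basis. Each must vanish on a fixed product vector and be at least 1 on its orthogonal complement. The perturbation must satisfy $\pm\varphi_x\le\alpha h_x+\beta$. If $\alpha$ and $\beta$ are below constants depending only on the dimension and range, the ground state is unique and has a volume-independent gap.

Group the plaquettes into $2\times2$ blocks. Let $h_x$ be the sum of $\kappa_p/(2h)$ over a fixed square of blocks that is large enough to contain the supports of the $\phi_p$ in block $x$. Treat the Ising coupling and the $\phi_p$ as the perturbation.

By Eq. (5), we may take $\alpha=C\varepsilon$ and $\beta=C(K/h+\delta)$. This proves uniqueness and a gap of at least $ch$.

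Let $\mathcal M=\sum_p\mathcal L_p$. Uniqueness and TRS give $\langle\mathcal M\rangle=0$, so

$$ch\,\langle\mathcal M^2\rangle\le\tfrac12\langle[\mathcal M,[H,\mathcal M]]\rangle\le CUL^2 .$$

The last step uses (S3) and the fact that $\mathcal L_p$ commutes with the hopping inside a plaquette. ∎

## The Ising limit (Theorem 2)

On the subspace where every plaquette is in its doublet, $H'\le H_I+C\delta(K+h)L^2$. On the whole space,

$$H'\ge H_I+\tfrac12\sum_pD_p-C\delta(K+h)L^2 .$$

The right side commutes with every $P_p$. Each excited plaquette raises its lowest energy by at least $cU-C(K+h)$. The min-max principle now gives part (a).

The same bounds hold after adding $-\xi K\sum_p\sigma_p$ or $sK\sum_p\sigma_p\sigma_{p+x}$ to both sides, for $|\xi|,|s|\le1$. They also hold with the physical bias on the left side. Indeed, by Lemma 1 and (S6) with $\theta=\varepsilon$, the operator $K[\mathcal U\mathcal L_p\mathcal U^\dagger/(\sqrt2N)-\sigma_p]$ obeys the bound (5).

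Let $e$ and $e_I$ be the ground-state energies per plaquette of the two models, in units of $K$. For bounded $h/K$, we have shown that

$$|e-e_I|\le C\delta,\tag{S10}$$

uniformly in $L$, $\xi$ and $s$.

Let $m$ be the loop current per plaquette at bias $\xi>0$, divided by $\sqrt2N$. The variational principle gives

$$\frac{e(\xi/2)-e(\xi)}{\xi/2}\le m\le\frac{e(\xi)-e(2\xi)}{\xi}.$$

By (S10), both bounds converge to the corresponding difference quotients of the infinite Ising model. As $\xi\downarrow0$, these tend to $-\partial_\xi e_I(0^+)=m_*(\Gamma)$. This proves part (b). ∎

## The soft mode (Theorem 3)

The ground state of $H_I$ is represented by a ferromagnetic Ising measure on space and imaginary time. We use two published facts about it at $\Gamma_c$.

- The spontaneous magnetization vanishes [10]. By the FKG inequality, local expectations in a growing box then converge to a unique limit, uniformly in the boundary condition. In particular, the two-point function $G(x,t)\ge0$ tends to zero at infinity.
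- The magnetization in a small longitudinal field $\xi$ is concave in $\xi$ and is at least $c\xi^{1/3}$ [9]. Hence the susceptibility $\sum_x\int G(x,t)\,dt$ is infinite.

**Step 1: the equal-time correlations are not summable.** Let $\Phi(t)=\sum_xG(x,t)$, and suppose that $\Phi(0)<\infty$.

The Messager-Miracle-Solé inequality [17] gives $G(x,t)\le G(x,0)$. By dominated convergence, $\Phi(t)\to0$. Simon's inequality [18], with a time slice as the separating set, gives $\Phi(t+t')\le\Phi(t)\Phi(t')$. Both inequalities apply to the Trotter discretization and pass to its limit.

It follows that $\Phi$ decays exponentially, which contradicts the infinite susceptibility. Therefore $\sum_xG(x,0)=\infty$.

**Step 2: the bosonic correlations converge to $G$.** Let $\delta'=\delta+|h/K-\Gamma_c|$ and

$$G_L(x)=L^{-2}\sum_p\langle\sigma_p\sigma_{p+x}\rangle_{\psi'}.$$

Let $e_I(s)$ refer to the critical Ising model on the torus, perturbed by $sK\sum_p\sigma_p\sigma_{p+x}$. The variational principle, (S10) and concavity give, for $s>0$,

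$$e_I'(s)-C\delta'/s\le G_L(x)\le e_I'(-s)+C\delta'/s .$$

Here $e_I'(s)$ is the expectation of $\sigma_0\sigma_x$ in the perturbed Ising measure. Condition that measure on the exterior of a space-time box of side $R$. The perturbation changes the conditional law by a factor $e^{O(|s|R^3)}$. Without the perturbation, the conditional expectation tends to $G(x,0)$ as $R\to\infty$, uniformly in the exterior.

Thus $e_I'(s)\to G(x,0)$ as $s\to0$ and $L\to\infty$ jointly. Taking $s=\sqrt{\delta'}$ shows that $G_L(x)\to G(x,0)$ as $\delta'\to0$ and $L\to\infty$.

Let $\sigma_{\mathbf k}=L^{-1}\sum_pe^{i\mathbf k\cdot p}\sigma_p$ and $S_L(\mathbf k)=\|\sigma_{\mathbf k}\psi'\|^2$. The measures with weights $S_L(\mathbf k)/L^2$ then converge weakly to the measure $\varrho$ with Fourier coefficients $G(x,0)$.

Since $G\to0$, the measure $\varrho$ has no atom at $\mathbf k=0$. By Step 1 and Fejér summation, it has no bounded density. So for every $M$ there is a continuous function $0\le f\le1$, vanishing for $|\mathbf k|<k_0$ with some $k_0>0$, such that

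$$\int f\,d\varrho>M\int f\,\frac{d^2k}{(2\pi)^2}.\tag{S11}$$

**Step 3: a sum rule.** As in Feynman's single-mode bound, we control the first moment of the spectrum. The $\sigma_p$ commute with all $D_q$ and with the Ising coupling. By Eq. (5) and (S7),

$$\langle\sigma_{\mathbf k}^\dagger(H'-E_0)\sigma_{\mathbf k}\rangle\le\langle[\sigma_{\mathbf k}^\dagger,[H',\sigma_{\mathbf k}]]\rangle\le C_1K .$$

Let $\Pi'_\omega=\mathcal U\Pi_\omega\mathcal U^\dagger$. Markov's inequality gives

$$\|\Pi'_\omega\sigma_{\mathbf k}\psi'\|^2\ge S_L(\mathbf k)-C_1/\omega .$$

Multiply by $f(\mathbf k)/L^2$, sum over $\mathbf k$, and use (S11) with $M=C_1/\omega$. For small $\delta'$ and large $L$, the sum is at least a positive constant that depends only on $\omega$ and $N$.

Finally, Parseval's identity and (S8) give

$$L^{-2}\sum_{\mathbf k}\|(\mathcal L_{\mathbf k}-\sqrt2N\,\mathcal U^\dagger\sigma_{\mathbf k}\mathcal U)\psi\|^2\le C(u^2+\varepsilon).$$

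After decreasing $\delta_0$ if necessary, Eq. (7) follows from the triangle inequality. ∎
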